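\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathcal K_n}
\newcommand{\I}{\mathcal I_n}
\newcommand{\br}{\bar\rho}
\newcommand{\weak}{\rightarrow_{weak}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{Necessary and sufficient conditions for the weak convergence\\ of empirical Wasserstein type distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
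We consider the transportation cost between the two marginals of a bivariate sample, for a convex cost function $\rho$ that is regularly varying at $0$. When the marginal distributions are equal, Berthet and Fort obtained a limit theorem under smoothness and tail assumptions. We find the exact condition on $\rho$ and on the common marginal under which this theorem holds for all joint distributions. No density is required, the index of $\rho$ is any $b\geqslant1$, and its growth at infinity is arbitrary. For doubling costs we also find the exact condition for each single joint distribution. For $W_p$ with $1<p\leqslant2$ it reduces to absolute continuity of the quantile function and finiteness of one integral involving the diagonal of the copula. This reduction fails for every $p>2$. For distinct marginals we prove a limit theorem under a tail condition alone.

\smallskip\noindent
\texttt{Limit theorems, Generalized Wasserstein distances, Quantile processes, Dependent samples.}\\
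62G30, 62G20, 60F05, 60F17
\end{abstract}

\section{Introduction}

\subsection{Motivation}
Berthet and Fort \cite{BF}, continuing \cite{BFK}, studied the statistic $\int_0^1\rho(\F_n^{-1}(u)-\G_n^{-1}(u))du$ built from $n$ independent pairs with marginal distribution functions $F$ and $G$. Their main theorem \cite[Theorem 9]{BF} gives the rate and the limiting distribution when $F=G$ and $\rho$ is regularly varying at $0$ with index $1\leqslant b<2$. It requires a $\mathcal C_2$ marginal with regular tails, a regular cost at infinity, and an inequality linking the two. Our purpose is to replace these assumptions by necessary and sufficient ones.

More is known for $\rho(x)=|x|^p$ and one sample. Write $q=(F^{-1})'$ and
\begin{equation}\label{JF}
J_p(F)=\int_0^1(u(1-u))^{p/2}q(u)^p\,du .
\end{equation}
For $p>1$, Bobkov and Ledoux \cite{BL} showed that $\E W_p^p(\F_n,F)=O(n^{-p/2})$ exactly when $F^{-1}$ is locally absolutely continuous and $J_p(F)<\infty$. The best result on weak convergence that we know for general $p$ is that of del Barrio, Gonz\'alez-Sanz, Loubes and Rodr\'iguez-V\'itores \cite[Theorems 2.3 and 2.4]{survey}, which builds on \cite{CH,SJ}; see also \cite{dBGU} for $p=2$. Besides $J_p(F)<\infty$, it requires a continuous density $f$ such that $f\circ F^{-1}$ is continuous, and monotone near $0$ and $1$. For $p=1$, exact conditions are due to del Barrio, Gin\'e and Matr\'an \cite{dBGM} for the distance and to Beare and Kaji \cite{BK} for the quantile process.

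Two further difficulties arise in the setting of \cite{BF}. The cost is not homogeneous, so finiteness of the limit does not guarantee convergence. Moreover, dependence may make $\F_n$ much closer to $\G_n$ than to $F$, so an exact condition cannot be found by treating the marginals separately. We therefore work directly with the matching of the two ordered samples, cut into windows whose length depends on the copula. No strong approximation is used.

\subsection{Setting}
Let $(X_i,Y_i)$ be independent copies of a vector $(X,Y)$ with law $H$ and marginals $F$ and $G$. Let $\F_n$ and $\G_n$ be the empirical marginals of the first $n$ pairs. The cost is $c(x,y)=\rho(x-y)$, where $\rho:\R\to[0,\infty)$ is convex and $\rho(0)=0$. The monotone coupling is optimal for such costs \cite{CSS}, so that
\[
W_c(F,G)=\int_0^1\rho(F^{-1}(u)-G^{-1}(u))\,du,\qquad
W_c(\F_n,\G_n)=\frac1n\sum_{i=1}^n\rho(X_{(i)}-Y_{(i)}).
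\]
For $\rho(x)=|x|^p$ we write $W_c=W_p^p$. Convergence in distribution is denoted by $\weak$.

\subsection{Overview}
When $F=G$ one may ask for convergence under a given $H$, or under every $H$ with marginals $F$. The answers are the conditions $(CH)$ and $(CF)$ of Section \ref{sec:hyp}. Here is one consequence of each.

\begin{proposition}\label{prop1}
Let $1\leqslant p\leqslant2$. Assume that $F=G$ has a density $f$ that is positive a.e.\ on an interval $I$ and vanishes outside $I$. Then $n^{p/2}W_p^p(\F_n,\G_n)$ converges weakly to a finite random variable if and only if
\[
\int_I\frac{\P(X\leqslant x<Y)^{p/2}}{f(x)^{p-1}}\,dx<\infty .
\]
This equivalence is false for every $p>2$.
\end{proposition}

\begin{proposition}\label{prop2}
Let $\rho(x)=|x|^b$ near $0$, with $1\leqslant b<2$, and $\rho(x)\asymp|x|^\alpha$ at infinity. Assume that $F=G$ has a positive continuous density, proportional to $|x|^{-r-1}$ for large $|x|$. Then the limit theorem of \cite{BF}, recalled as $(WC)$ below, holds for every joint law if and only if
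\[
r>\frac{2\max(\alpha,b)}{2-b}.
\]
\end{proposition}

In the second situation the sufficient condition of \cite{BF} is $r>2(\alpha+2)/(2-b)$.

Section \ref{sec:hyp} introduces the conditions and Section \ref{sec:main} states the theorems. Section \ref{sec:app} discusses paired comparison tests, and Section \ref{sec:proof} contains the proofs.

\section{Assumptions}\label{sec:hyp}

\subsection{Notation for the joint distribution}
Except in Theorem \ref{thD} we take $F=G$, with no other assumption on $F$. Let $Q=F^{-1}$ be the left-continuous quantile function, $q$ its a.e.\ derivative, and $\mu$ the measure on $(0,1)$ with $\mu([s,t))=Q(t)-Q(s)$. We write $X=Q(U)$ and $Y=Q(V)$ with $U,V$ uniform on $(0,1)$. If $F$ has atoms any such pair may be fixed, and we take it independent when $X$ and $Y$ are. Put
\[
\sigma^2(u)=\E\,|1_{\{U\leqslant u\}}-1_{\{V\leqslant u\}}|=2\,\P(V\leqslant u<U)=2\,\P(U\leqslant u<V).
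\]
The function $\sigma^2$ is $2$-Lipschitz and $\sigma^2(u)\leqslant2\min(u,1-u)$. Under independence it equals $\sigma_0^2(u)=2u(1-u)$.

Let $B^X,B^Y$ be jointly Gaussian Brownian bridges with $\E B^X(u)B^Y(v)=\P(U\leqslant u,V\leqslant v)-uv$. The process $\mathbb B=q\,(B^X-B^Y)$ has standard deviation $q\sigma$. We set
\[
J_p(H)=\int_0^1(q(u)\sigma(u))^p\,du .
\]

For $n\geqslant4$ we attach to each $u\in(0,1)$ the window
\[
\Delta(u)=\Big[u-\frac{w(u)}2,u+\frac{w(u)}2\Big],\qquad w(u)=\max\Big(\frac{\sigma(u)}{\sqrt n},\frac4n\Big),
\]
and we split $(0,1)$ into $\K=\{n\sigma^2>16\}$ and $\I=\{n\sigma^2\leqslant16\}$. On $\K$ we have $w<\sigma^2/4\leqslant\min(u,1-u)/2$, so we may define
\[
\delta_n(u)=Q(u+w(u)/2)-Q(u-w(u)/2),\qquad u\in\K .
\]
For $u,z\in(0,1)$, let $[z]_u\in(0,1)$ be the point of $\Delta(u)$ nearest to $z$. The part of $Q(z)-Q(z')$ that is seen through the window is
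\[
D_u(z,z')=Q([z]_u)-Q([z']_u).
\]

\subsection{Assumptions $(C)$}
Write $\br(x)=\max(\rho(x),\rho(-x))$. We assume that $\br(x)>0$ for $x>0$ and that, for some $b\geqslant1$ and $\pi_\pm\geqslant0$,
\[
(C)\qquad \lim_{t\searrow0}\frac{\rho(tx)}{\br(t)}=\rho_0(x):=\pi_+x_+^b+\pi_-x_-^b,\qquad x\in\R .
\]
This follows from the assumptions on the cost in \cite{BF}. By convexity the convergence is locally uniform. The function $\br$ is regularly varying at $0$ with index $b$. By Potter's bound \cite[Theorem 1.5.6]{BGT}, for each $\varepsilon>0$ there is $C$ such that
\begin{equation}\label{potter}
\br(\lambda t)\leqslant C\lambda^{b+\varepsilon}\br(t),\qquad \lambda\geqslant1,\quad 0<t\leqslant1/\lambda .
\end{equation}
The rate is $v_n=1/\br(1/\sqrt n)$. In one statement we also use the doubling condition
\[
(C_2)\qquad \rho(2x)\leqslant C\rho(x)\quad\text{for some $C$ and all }x\in\R .
\]

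\subsection{Assumptions $(CH)$ and $(CF)$}
Define a deterministic function and a random variable depending on a single pair,
\[
g_n(u)=v_n\,\br(\delta_n(u))\,1_{\K}(u),\qquad R_n=v_n\int_{\I}\rho(D_u(U,V))\,du .
\]
The conditions on the cost and the joint law are
\[
(CH1)\quad\lim_{n\to\infty}\int_0^1g_n(u)\,du=J_b(H)<\infty,\qquad\qquad
(CH2)\quad\lim_{n\to\infty}n\,\E\min(1,R_n)=0 .
\]
The conditions on the cost and the marginal alone are the following.

\smallskip\noindent
$(CF1)$ Condition $(CH1)$ holds with $\sigma=\sigma_0$.

\smallskip\noindent
$(CF2)$ For every $\lambda>1$,
\[
\lim_{n\to\infty}\frac{v_n}n\Big[\br\Big(Q\big(\tfrac\lambda n\big)-Q\big(\tfrac1{\lambda n}\big)\Big)+\br\Big(Q\big(1-\tfrac1{\lambda n}\big)-Q\big(1-\tfrac\lambda n\big)\Big)\Big]=0 .
\]

\begin{remark}\label{remUI}
Each $g_n$ is bounded, and $g_n\to(q\sigma)^b$ wherever $Q$ is differentiable. By the theorems of Scheff\'e and Vitali, $(CH1)$ is therefore equivalent to the uniform integrability of $(g_n)$. It resembles the description of Sobolev spaces by difference quotients in \cite{BBM}. Condition $(CH2)$ is of Lindeberg type. It concerns the levels $u$ that only a bounded number of pairs straddle on average.
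\end{remark}

\section{Statement of the results}\label{sec:main}

The property to be characterized is
\[
(WC)\qquad T:=\int_0^1\rho_0(\mathbb B(u))\,du<\infty\ \text{ a.s.}\qquad\text{and}\qquad T_n:=v_nW_c(\F_n,\G_n)\weak T .
\]
This is the convergence asserted in \cite[Theorem 9]{BF}. We begin with a given joint law.

\begin{theorem}\label{thH}
Assume $F=G$ and $(C)$. Then $(WC)$ implies $(CH1)$ and $(CH2)$. Under $(C_2)$ the converse also holds.
\end{theorem}

The assumptions of \cite{BF} involve only $\rho$ and $F$. The next theorem gives the weakest possible assumption of this kind. It does not use $(C_2)$.

\begin{theorem}\label{thF}
Assume $F=G$ and $(C)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(WC)$ holds for every $H$ with both marginals equal to $F$.
\item[(b)] $(WC)$ holds when $X$ and $Y$ are independent.
\item[(c)] $(CF1)$ and $(CF2)$ hold.
\end{enumerate}
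\end{theorem}

\begin{corollary}\label{corF}
Assume $(C)$.

(i) Let $b\geqslant2$ and $\br(x)\asymp x^b$ near $0$. The statements of Theorem \ref{thF} hold if and only if $Q$ is locally absolutely continuous and $J_b(F)<\infty$.

(ii) Let $1\leqslant b<2$, and let $Q$ be locally absolutely continuous with $\min(u,1-u)q(u)\leqslant C(1+|Q(u)|)$ a.e. Put $x(t)=\max(1,|Q(t)|,|Q(1-t)|)$ and $\rho_\beta(x)=\sup_{1\leqslant y\leqslant x}(x/y)^\beta\br(y)$. The statements of Theorem \ref{thF} hold if, for some $\beta>b$,
\begin{equation}\label{tail}
t\,\rho_\beta(x(t))=o\big(\br(\sqrt t)\big),\qquad t\to0 .
\end{equation}
\end{corollary}

\begin{remark}
Part (i) contains \cite[Theorem 11]{BF}. The bound on $q$ in (ii) is assumption $(FG3)$ of \cite{BF}. Their assumption $(CFG_E)$ gives $t\,x(t)^2\br(x(t))\leqslant C\br(\sqrt t)|\log t|^{-\theta}$ with $\theta>0$, where for $b=1$ we read their constant $L(0)$ as positive. Since $\rho_2(x)\leqslant x^2\br(x)$, this implies (\ref{tail}) with $\beta=2$.
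\end{remark}

For power costs, tightness already forces convergence.

\begin{theorem}\label{thP}
Let $F=G$ and $p>1$. Assume that $p\leqslant2$, or that $\sigma\geqslant c\,\sigma_0$ for some $c>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some subsequence of $n^{p/2}W_p^p(\F_n,\G_n)$ is tight.
\item[(b)] $Q$ is locally absolutely continuous on the open set $\{\sigma>0\}$, and $J_p(H)<\infty$.
\item[(c)] $n^{p/2}W_p^p(\F_n,\G_n)\weak\int_0^1|\mathbb B(u)|^pdu$, and the limit is a.s.\ finite.
\end{enumerate}
For $p=1$ and any $H$, (b) implies (c), and (a) implies $J_1(H)<\infty$.
\end{theorem}

The one-sample version removes the continuity and monotonicity assumptions of \cite[Theorems 2.3 and 2.4]{survey}. It extends the characterization of \cite{BK} to all $p>1$.

\begin{corollary}\label{cor1}
Let $1<p<\infty$. The following are equivalent: (a) $\sqrt n\,W_p(\F_n,F)$ is tight; (b) $Q$ is locally absolutely continuous and $J_p(F)<\infty$; (c) $\sqrt n(\F_n^{-1}-Q)\weak qB^X$ in $L^p(0,1)$.
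\end{corollary}

The side conditions in Theorems \ref{thH} and \ref{thP} cannot be dropped.

\begin{proposition}\label{counter}
(i) For each $p>2$ there is $H$ such that $F=G$ has a density as in Proposition \ref{prop1} and $J_p(H)<\infty$, but $n^{p/2}W_p^p(\F_n,\G_n)$ is not tight.

(ii) For $\rho(x)=e^{|x|}-1$ there is $H$ with $F=G$ such that $(CH1)$ and $(CH2)$ hold, but $T_n$ is not tight.
\end{proposition}

Thus one case is left without an exact criterion: a cost that fails $(C_2)$, under one prescribed dependent law. There $(CH)$ is necessary and $(CF)$ is sufficient.

We finally allow $F\neq G$. There are locally finite measures $\nu_\pm$ on $[0,\infty)$ such that
\[
\rho(z)=\int(z-r)_+\,\nu_+(dr)+\int(-z-r)_+\,\nu_-(dr).
\]
Let $(\mathbb X,\mathbb Y)$ be the Gaussian limit of $\sqrt n(\F_n-F,\G_n-G)$, and let $\chi(m,z)=z1_{\{m>0\}}+z_+1_{\{m=0\}}$.

\begin{theorem}\label{thD}
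Assume that for some $a,a'$ with $0<G(a)<1$ and $0<F(a')<1$,
\begin{equation}\label{L21}
\int_0^\infty\Big(\sqrt{\P(\rho(X-a)>t)}+\sqrt{\P(\rho(a'-Y)>t)}\Big)dt<\infty .
\end{equation}
Then $W_c(F,G)<\infty$, and $\sqrt n\,(W_c(\F_n,\G_n)-W_c(F,G))$ converges weakly to the integrable random variable
\begin{align*}
&\iint\chi\big(G(x)-F(x+r),\,\mathbb Y(x)-\mathbb X(x+r)\big)\,dx\,\nu_+(dr)\\
&\quad+\iint\chi\big(F(x)-G(x+r),\,\mathbb X(x)-\mathbb Y(x+r)\big)\,dx\,\nu_-(dr).
\end{align*}
\end{theorem}

\begin{remark}
Unlike \cite[Theorems 14 and 16]{BF}, this requires no smoothness, no regular variation and no structure of the set $\{F=G\}$. For $W_p^p$, condition (\ref{L21}) says that $\int|x|^{p-1}\sqrt{F(1-F)}\,dx<\infty$, and likewise for $G$. This integral appears in the moment bounds of \cite[Section 2]{DFM}. The central limit theorem of \cite{dBGL} needs slightly less integrability, but it is centered at the expectation. Its centering at the true cost in \cite[Theorem 2.2]{survey} uses a regular density when $p>1$.
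\end{remark}

\section{Applications}\label{sec:app}

Consider the test of $F=G$ that rejects for large values of $T_n$. If nothing is known about the dependence within pairs, Theorem \ref{thF} describes exactly the marginals for which $T$ is its asymptotic null distribution.

Knowledge of the dependence can enlarge this class. Take $W_p$ with $1\leqslant p<2$ and the marginal of Proposition \ref{prop2}. Independent samples require $r>2p/(2-p)$. If instead $X-Y$ is bounded, then $\P(X\leqslant x<Y)\leqslant Cf(x)$. By Proposition \ref{prop1}, $r>p/(2-p)$ is then enough.

Correlation alone need not help. Let $(X,Y)$ be a Gaussian vector with standard marginals and correlation less than $1$. Since $\P(X+Y>2x)=o(\P(Y>x))$, we have $\P(X\leqslant x<Y)\sim\P(Y>x)\sim f(x)/x$ as $x\to\infty$. Hence $J_2(H)=\infty$, and no subsequence of $nW_2^2(\F_n,\G_n)$ is tight. In particular, the convergence stated for correlated Gaussian samples in \cite[Theorem 5]{BF20} cannot hold with a finite limit.

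\section{Proofs}\label{sec:proof}

The constants $c,C>0$ may change from line to line. They never depend on $n$, $u$ or the truncation level $K$. We write $\U_n,\V_n$ for the empirical distribution functions of the $U_i$ and the $V_i$, and $|A|$ for Lebesgue measure.

\subsection{The case $F=G$ with a given joint distribution}
We prove Theorem \ref{thH}.

\step{0} We collect the properties of the windows. The function $nw^2=\max(\sigma^2,16/n)$ is $2$-Lipschitz and $nw\geqslant4$, so $w$ is $\frac14$-Lipschitz. Also $|\sigma^2(s)-\sigma^2(u)|\leqslant w(u)$ for $s\in\Delta(u)\cap(0,1)$. For such $s$ it follows that
\begin{equation}\label{sig}
\sigma^2(s)\geqslant\tfrac34\sigma^2(u)\ \text{ if }u\in\K,\qquad \sigma^2(s)\leqslant20/n\ \text{ if }u\in\I .
\end{equation}
Next, with or without the endpoints of the windows,
\begin{equation}\label{cover}
\frac15\leqslant\int_0^1 1_{\{s\in\Delta(u)\}}\frac{du}{w(u)}\leqslant2,\qquad s\in(0,1).
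\end{equation}
Indeed, $s\in\Delta(u)$ implies $\frac89w(s)\leqslant w(u)\leqslant\frac87w(s)$ and $|u-s|\leqslant\frac47w(s)$, which gives the upper bound. If $|u-s|\leqslant w(s)/4$, then $\frac{15}{16}w(s)\leqslant w(u)\leqslant\frac{17}{16}w(s)$ and $s$ is interior to $\Delta(u)$. Since $w\leqslant1$, these $u$ fill a length at least $w(s)/4$ of $(0,1)$. This gives the lower bound.

Let $S_i$ be the closed segment with endpoints $U_{(i)}$ and $V_{(i)}$. Put $D^i=X_{(i)}-Y_{(i)}$ and $D^i_u=D_u(U_{(i)},V_{(i)})$. Let $N(u)$ be the number of segments $S_i$ meeting $\Delta(u)$. Let $L(u)$ be the least integer $k\geqslant1$ such that all these segments lie in $[u-kw(u),u+kw(u)]$.

\begin{lemma}\label{local}
For every convex $\phi\geqslant0$ with $\phi(0)=0$ and every $i$,
\[
\frac12\int_0^1\phi(D^i_u)\frac{du}{w(u)}\leqslant\phi(D^i)\leqslant5\int_0^1\phi\big(40L(u)^2D^i_u\big)\frac{du}{w(u)} .
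\]
\end{lemma}

\begin{proof}
We may assume $D^i\neq0$. Then $D^i_u/D^i\in[0,1]$, and $|D^i_u|$ is the $\mu$-measure of $S_i\cap\Delta(u)$ with its right endpoint removed. By Fubini's theorem and (\ref{cover}),
\begin{equation}\label{frac}
\frac15\leqslant\int_0^1\frac{D^i_u}{D^i}\frac{du}{w(u)}\leqslant2 .
\end{equation}
Convexity gives $\phi(D^i_u)\leqslant(D^i_u/D^i)\phi(D^i)$, and the first inequality follows.

Let $A=\{u\in(0,1):\Delta(u)\cap S_i\neq\emptyset\}$ and $m=\int_Adu/w(u)$. By (\ref{frac}), $m\geqslant1/5$. Since $\phi$ is monotone on each half-line, (\ref{frac}) and Jensen's inequality give
\[
\phi(D^i)\leqslant\phi\Big(\frac1m\int_A5mD^i_u\frac{du}{w(u)}\Big)\leqslant5\int_A\phi(5mD^i_u)\frac{du}{w(u)} .
\]
It remains to show that $m\leqslant8L(u)^2$ for each $u\in A$. Write $w=w(u)$ and $L=L(u)$, and let $u'\in A$. Then
\[
|u'-u|\leqslant Lw+w(u')/2\leqslant Lw+w/2+|u'-u|/8,
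\]
so $|u'-u|\leqslant2Lw$. If $nw\leqslant8L$, then $w(u')\geqslant4/n\geqslant w/(2L)$. Otherwise $nw(u')^2\geqslant nw^2-4Lw\geqslant nw^2/2$, and again $w(u')\geqslant w/(2L)$. Hence $m\leqslant4Lw\cdot2L/w=8L^2$.
\end{proof}

We shall also use a counting identity. For $0<s\leqslant t<1$,
\begin{equation}\label{count}
\#\{i:V_{(i)}\leqslant s,\ U_{(i)}>t\}=\Big(\sum_{j=1}^n\xi_j\Big)_+,\qquad \xi_j=1_{\{V_j\leqslant s\}}-1_{\{U_j\leqslant t\}},
\end{equation}
because the indices counted are those with $n\U_n(t)<i\leqslant n\V_n(s)$. With $a=\P(V\leqslant s,U>t)$ and $d=t-s$, we have $\P(\xi_j=1)=a$ and $\P(\xi_j=-1)=a+d$.

\step{1} We reduce $(WC)$ to a uniform integrability property. Put
\[
Z_n(u)=v_n\rho(\F_n^{-1}(u)-\G_n^{-1}(u)),\qquad T_n^K=\int_0^1(Z_n-K)_+\,du=\frac1n\sum_{i=1}^n\phi_K(D^i),
\]
where $K\geqslant0$ and $\phi_K=(v_n\rho-K)_+$. Lemma \ref{local} applies to $\phi_K$, and $T_n^0=T_n$.

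\begin{lemma}\label{UI}
Property $(WC)$ is equivalent to
\begin{equation}\label{ui}
\lim_{K\to\infty}\limsup_{n\to\infty}\P(T_n^K>\varepsilon)=0\quad\text{for all }\varepsilon>0 .
\end{equation}
It implies that $\int_{A_n}Z_n\,du\to0$ in probability for all deterministic Borel sets $A_n$ with $|A_n\cap\{\sigma>0\}|\to0$.
\end{lemma}

\begin{proof}
By Donsker's theorem and inversion, $\sqrt n(\U_n^{-1}(u)-u,\V_n^{-1}(u)-u)$ converges weakly to $(B^X,B^Y)$ in the uniform norm. The assertions depend only on the law of this process for each $n$. By the almost sure representation theorem \cite{vdVW}, we may therefore assume that the convergence is almost sure. At every point where $Q$ is differentiable we then have $\sqrt n(\F_n^{-1}-\G_n^{-1})\to\mathbb B$. So, almost surely, $Z_n\to Z:=\rho_0(\mathbb B)$ a.e. Fatou's lemma gives $T\leqslant\liminf T_n$.

Assume (\ref{ui}). Then $T_n\leqslant K+T_n^K$ is tight, so $T$ is a.s.\ finite. Moreover $T_n-T_n^K\to\int\min(Z,K)$ a.s. Letting $K\to\infty$ shows that $T_n\to T$ in probability.

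Assume $(WC)$. Then $\E(\arctan T-\arctan T_n)_+\to0$ and $\E\arctan T_n\to\E\arctan T$. Hence $T_n\to T$ in probability. By dominated convergence,
\[
\int_0^1|Z_n-Z|\,du=T_n-T+2\int_0^1(Z-Z_n)_+\,du\to0\quad\text{in probability.}
\]
This gives (\ref{ui}). It also gives the last assertion, since $Z=0$ a.e.\ on $\{\sigma=0\}$.
\end{proof}

\step{2} We prove that $(CH1)$ is necessary.

\begin{lemma}\label{lower}
There is $c>0$ such that, for all large $n$ and all $K\geqslant0$,
\[
\P\Big(T_n^K\geqslant c\int_0^1(g_n-K)_+\,du\Big)\geqslant c .
\]
\end{lemma}

\begin{proof}
Fix $u\in\K$, put $m=nw(u)=\sqrt n\,\sigma(u)>4$, and apply (\ref{count}) to $[s,t]=\Delta(u)$. Here $d=w$ and $\sigma^2/4\leqslant\sigma^2/2-w\leqslant a\leqslant\sigma^2/2$. The sum $\sum\xi_j$ has mean $-m$ and variance $n(2a+w-w^2)\geqslant m^2/2$. Its terms are bounded, so the Berry--Esseen inequality gives
\[
\P\Big(\sum\xi_j\geqslant m\Big)\geqslant\P\big(\mathcal N(0,1)\geqslant2\sqrt2\big)-C/m .
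\]
This is bounded away from $0$ when $m$ exceeds an absolute constant $m_0$. If $m\leqslant m_0$ and $n$ is large, then
\[
\P\Big(\sum\xi_j\geqslant m/m_0\Big)\geqslant na(1-2a-w)^{n-1}\geqslant4(1-2m_0^2/n)^{n-1}\geqslant c .
\]
In both cases, with probability at least $c$, at least $c\,nw(u)$ indices satisfy $D^i_u=\delta_n(u)$. Exchanging $U$ and $V$ gives the same statement for $-\delta_n(u)$. Choose the sign for which $\rho(\pm\delta_n(u))=\br(\delta_n(u))$, and call the corresponding event $E_u$. Lemma \ref{local} yields
\[
T_n^K\geqslant\frac c2\,\Sigma,\qquad \Sigma=\int_{\K}(g_n-K)_+1_{E_u}\,du .
\]
With $\gamma=\int(g_n-K)_+$ we have $0\leqslant\Sigma\leqslant\gamma$ and $\E\Sigma\geqslant c\gamma$. Therefore $\P(\Sigma\geqslant c\gamma/2)\geqslant c/2$.
\end{proof}

Under $(WC)$, Lemmas \ref{UI} and \ref{lower} give $\lim_K\limsup_n\int(g_n-K)_+=0$. This is $(CH1)$, by Remark \ref{remUI}.

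\step{3} We prove that $(CH2)$ is necessary. For $u\in\I$, let $E_{u,j}$ be the event that, for each $k\neq j$, the points $U_k$ and $V_k$ lie outside $\Delta(u)$ and on the same side of it. One pair violates this with probability at most $2w(u)+\sigma^2(u)\leqslant24/n$. So $\P(E_{u,j})\geqslant c$ for large $n$, and $E_{u,j}$ is independent of $(U_j,V_j)$.

On $E_{u,j}$, for $k\neq j$, the points $[U_k]_u$ and $[V_k]_u$ are the same endpoint of $\Delta(u)$. The two projected samples, once sorted, thus agree except at one rank, where they equal $[U_j]_u$ and $[V_j]_u$. Also $D_u(U_k,V_k)=0$ for $k\neq j$. Consequently, on the whole probability space,
\begin{equation}\label{single}
\sum_j\rho(D_u(U_j,V_j))1_{E_{u,j}}\leqslant\sum_i\rho(D^i_u).
\end{equation}
Let $R_{n,j}$ be the variable $R_n$ computed from the $j$th pair, and put
\[
R'_{n,j}=v_n\int_{\I}\rho(D_u(U_j,V_j))1_{E_{u,j}}\,du .
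\]
With probability tending to one, $\U_n^{-1}$ and $\V_n^{-1}$ are uniformly within $n^{-1/3}$ of the identity. In that case, if $S_i$ meets a window centered in $\I$, then (\ref{sig}) shows that $\sigma^2\leqslant22n^{-1/3}$ on $(\frac{i-1}n,\frac in)$. Since $w=4/n$ on $\I$, (\ref{single}) and Lemma \ref{local} then give
\[
\sum_jR'_{n,j}\leqslant8\int_{\{\sigma^2\leqslant22n^{-1/3}\}}Z_n\,du .
\]
Under $(WC)$ the right side tends to $0$ in probability, by Lemma \ref{UI}. Hence so does $\Sigma_n=\sum_jR'_{n,j}/\max(1,R_{n,j})$.

Put $e_n=n\E\min(1,R_n)$. Conditioning the $j$th term on $(U_j,V_j)$ gives $\E\Sigma_n\geqslant ce_n$. Moreover $\Sigma_n\leqslant\sum_j\min(1,R_{n,j})$, a sum of independent variables in $[0,1]$, so $\E\Sigma_n^2\leqslant e_n+e_n^2$. When $e_n>0$, the Paley--Zygmund inequality gives
\[
\P(\Sigma_n\geqslant ce_n/2)\geqslant\frac{c^2e_n}{4(1+e_n)} .
\]
This forces $e_n\to0$, which is $(CH2)$.

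\step{4} For the converse we show that segments are rarely much longer than the windows they meet.

\begin{lemma}\label{length}
For each $r>0$ there is $C_r$ such that, for all $u$ and $n$,
\[
\E\big(L(u)^r\mid U_1,V_1\big)\leqslant C_r,\qquad \E\big(N(u)L(u)^r\big)\leqslant C_r\,nw(u).
\]
\end{lemma}

\begin{proof}
Write $w=w(u)$. If $L(u)>k\geqslant1$, some segment meeting $\Delta(u)$ leaves $[u-kw,u+kw]$. There are four cases, according to its orientation and to the side on which it leaves. By symmetry it suffices to treat the case $V_{(i)}\leqslant s=u+w/2$ and $U_{(i)}>t=u+kw$. Then $t<1$, and (\ref{count}) gives $\sum_{j\geqslant2}\xi_j\geqslant0$. This last event is independent of the first pair.

We have $kw/2\leqslant d\leqslant kw$, $a\leqslant(\sigma^2(u)+w)/2$ and $w\leqslant nw^2/4$. Hence $a+d\leqslant knw^2$, and
\[
\inf_{\theta\geqslant0}\E e^{\theta\xi_j}=1-\big(\sqrt{a+d}-\sqrt a\big)^2\leqslant1-\frac{d^2}{4(a+d)}\leqslant1-\frac k{16n}.
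\]
Chernoff's bound yields $\P(L(u)>k\mid U_1,V_1)\leqslant4e^{-k/32}$, which proves the first claim.

On $\{L(u)=k\}$ we have $N(u)\leqslant N_k:=\#\{j:|U_j-u|\leqslant kw\}$. This binomial variable satisfies $\|N_k\|_2\leqslant4knw$. By the Cauchy--Schwarz inequality,
\[
\E\big(N(u)L(u)^r\big)\leqslant4nw\sum_kk^{r+1}\,\P(L(u)=k)^{1/2}\leqslant C_r\,nw .\qedhere
\]
\end{proof}

\step{5} Assume $(C_2)$, $(CH1)$ and $(CH2)$. By $(C_2)$ there are $C$ and $r$ such that $\rho(40L(u)^2x)\leqslant\Theta(u)\rho(x)$ for all $x$, with $\Theta=CL^r$.

On $\K$, at most $N(u)$ of the $D^i_u$ are nonzero, and $v_n\rho(D^i_u)\leqslant g_n(u)$. On $\I$ we use
\[
\sum_i\rho(D^i_u)\leqslant\sum_j\rho(D_u(U_j,V_j)).
\]
This holds because $z\mapsto Q([z]_u)$ is non-decreasing and the monotone matching is optimal. Lemma \ref{local} now gives
\[
T_n^K\leqslant5\int_{\K}\frac{N}{nw}(\Theta g_n-K)_+\,du+\frac54\sum_j\zeta_j,\qquad
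\zeta_j=v_n\int_{\I}\Theta(u)\rho(D_u(U_j,V_j))\,du .
\]
We have $(\Theta g-K)_+\leqslant\Theta g1_{\{g>\sqrt K\}}+\Theta^2g/\sqrt K$. By Lemma \ref{length}, the first term therefore has expectation at most
\[
C\int_0^1g_n1_{\{g_n>\sqrt K\}}\,du+\frac C{\sqrt K}\int_0^1g_n\,du .
\]
By $(CH1)$ this tends to $0$ as $K\to\infty$, uniformly in $n$.

Lemma \ref{length} also gives $\E(\zeta_1\mid U_1,V_1)\leqslant CR_{n,1}$. The function $\min(1,\cdot)$ is subadditive and concave on $[0,\infty)$, so
\[
\E\min\Big(1,\sum_j\zeta_j\Big)\leqslant n\,\E\min(1,\zeta_1)\leqslant n\,\E\min(1,CR_n)\to0
\]
by $(CH2)$. Thus (\ref{ui}) holds, and Theorem \ref{thH} is proved. \qed

\subsection{The case $F=G$ with an arbitrary joint distribution}
We prove Theorem \ref{thF}. Clearly (a) implies (b).

\step{1} Assume (b). Theorem \ref{thH} gives $(CF1)$. Lemma \ref{UI} with $A_n=(0,1/n)$ shows that $\frac{v_n}n\rho(X_{(1)}-Y_{(1)})\to0$ in probability. The event $\{U_{(1)}\geqslant\lambda/n,\ V_{(1)}\leqslant1/(\lambda n)\}$ has limiting probability $e^{-\lambda}(1-e^{-1/\lambda})>0$. So does the event with $U$ and $V$ exchanged. Hence the first term in $(CF2)$ tends to $0$. The maxima give the second term in the same way.

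\step{2} Assume (c), and let $H$ be arbitrary. We check (\ref{ui}), beginning with the integral over $\mathcal L=[M/n,1-M/n]$, where $M\geqslant100$ is an integer. On $\mathcal L$ we have $n\sigma_0^2\geqslant100$. Let $g_m^0$ denote the function $g_m$ built from $\sigma_0$, and put
\[
\ell(u)=\max\big(|\U_n^{-1}(u)-u|,|\V_n^{-1}(u)-u|\big),\qquad \Omega=\{\ell\leqslant\sigma_0^2/20\text{ on }\mathcal L\}.
\]
Uniform order statistics are distributed as $\Gamma_i/\Gamma_{n+1}$, where the $\Gamma_i$ are partial sums of independent standard exponential variables. Moreover $\sup_{i\geqslant M}|\Gamma_i/i-1|\to0$ a.s.\ as $M\to\infty$. Using this at both ends of both samples, we get $\lim_M\limsup_n\P(\Omega^c)=0$.

For $u\in\mathcal L$, let $k(u)$ be the least integer $k\geqslant1$ with $\ell(u)\leqslant x_k:=k\sigma_0(u)/(2\sqrt n)$. Since $x_k\leqslant k\sigma_0^2(u)$, Bernstein's inequality for $\U_n(u\pm x_k)$ and $\V_n(u\pm x_k)$ gives
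\[
\P(k(u)>k)\leqslant4\exp\Big(-\frac{nx_k^2}{2\sigma_0^2(u)+3x_k}\Big)\leqslant4e^{-k/20}.
\]
On $\Omega$ we have $k(u)\leqslant1+\sqrt n\sigma_0/10\leqslant\sqrt n\sigma_0/5$. So $m=\lfloor n/k(u)^2\rfloor$ satisfies $m\sigma_0^2(u)>16$ and $\ell(u)\leqslant\sigma_0(u)/(2\sqrt m)$. Thus $\U_n^{-1}(u)$ and $\V_n^{-1}(u)$ both lie in the window that defines $g_m^0(u)$. By (\ref{potter}),
\[
Z_n(u)\leqslant\frac{v_n}{v_m}\,g_m^0(u)\leqslant Ck(u)^{b+1}g_m^0(u).
\]
It follows that
\[
\E\Big(1_\Omega\int_{\mathcal L}(Z_n-K)_+\,du\Big)\leqslant C\sum_{k\geqslant1}e^{-k/20}\sup_m\int_0^1(Ck^{b+1}g_m^0-K)_+\,du .
\]
The right side does not depend on $n$. It tends to $0$ as $K\to\infty$, by $(CF1)$ and dominated convergence for the series.

\step{3} Fix $M$. Outside an event of probability at most $2(M+1)/\lambda$, the first $M$ order statistics of both uniform samples lie in $[1/(\lambda n),\lambda/n]$. In that case
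\[
\int_0^{M/n}Z_n\,du\leqslant\frac{Mv_n}n\,\br\Big(Q\big(\tfrac\lambda n\big)-Q\big(\tfrac1{\lambda n}\big)\Big),
\]
which tends to $0$ by $(CF2)$. Since $\lambda$ is arbitrary, the integral tends to $0$ in probability. The same holds at the other end. Letting $n$, then $K$, then $M$ tend to infinity proves (\ref{ui}). \qed

\subsection{The general case}
We prove Theorem \ref{thD}. Fubini's theorem gives
\[
W_c(F,G)=\iint(G(x)-F(x+r))_+\,dx\,\nu_+(dr)+\iint(F(x)-G(x+r))_+\,dx\,\nu_-(dr).
\]
For power costs this formula is in \cite[Section 2]{BL}. The two terms are symmetric, so we treat the first. Write $m=G(x)-F(x+r)=\alpha-\alpha'$, where
\[
\alpha=\P(Y\leqslant x,\ X>x+r),\qquad \alpha'=\P(Y>x,\ X\leqslant x+r).
\]
Let $m_n,\alpha_n,\alpha_n'$ be their empirical versions, and let $\psi_n=\sqrt n((m_n)_+-m_+)$.

\step{1} We claim that $\E\psi_n^2\leqslant2\alpha$. If $m\geqslant0$, then $\E\psi_n^2\leqslant n\operatorname{Var}m_n\leqslant\alpha+\alpha'\leqslant2\alpha$. If $m<0$, then $m_n\leqslant\alpha_n-(\alpha/\alpha')\alpha_n'$. The right side is centered, with variance $(\alpha+\alpha^2/\alpha')/n\leqslant2\alpha/n$. This proves the claim.

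\step{2} Let $\eta=\frac12\min(F(a'),1-G(a))$ and $\mathcal R=\{(x,r):m>-\eta\}$. We show that $\sqrt\alpha$ is integrable on $\mathcal R$. If $X^*$ has survival function $\sqrt{1-F}$, then
\[
\iint_{x\geqslant a}\sqrt\alpha\,dx\,\nu_+(dr)\leqslant\iint_{x\geqslant a}\P(X^*>x+r)\,dx\,\nu_+(dr)=\E\rho((X^*-a)_+).
\]
This is at most $\int_0^\infty\sqrt{\P(\rho(X-a)>t)}\,dt<\infty$. The set $\{x+r\leqslant a'\}$ is handled in the same way, using $\alpha\leqslant G(x)$. On the rest of $\mathcal R$ we have $G(x)>\eta$ and $F(x+r)<1-\eta$, so this part is bounded. Since $m_+\leqslant\sqrt\alpha\,1_{\mathcal R}$, the first term of $W_c(F,G)$ is finite.

\step{3} Take a representation in which $\sqrt n(\F_n-F,\G_n-G)\to(\mathbb X,\mathbb Y)$ uniformly, almost surely. Then $\psi_n$ eventually vanishes outside $\mathcal R$. For each $(x,r)$, $\psi_n\to\psi:=\chi(m,\mathbb Y(x)-\mathbb X(x+r))$ almost surely, and hence in mean by Step 1. Since $\E|\psi_n-\psi|\leqslant2\sqrt{2\alpha}$, Step 2 and dominated convergence give $\E\iint_{\mathcal R}|\psi_n-\psi|\to0$. The second term converges in probability on the same space, so the sum converges. \qed

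\subsection{A first special case: power costs}\label{sec:power}
We prove Theorem \ref{thP}. Let $\rho(x)=|x|^p$ with $p\geqslant1$. Clearly (c) implies (a).

\step{1} Assume (a). By Lemma \ref{lower} with $K=0$, $\int g_n$ is bounded along a subsequence. Fatou's lemma gives $J_p(H)<\infty$.

Now let $p>1$, and let $A$ be a compact Lebesgue-null subset of $\{\sigma>0\}$. Let $O$ be an open neighborhood of $A$ on which $\sigma\geqslant\eta:=\frac12\min_A\sigma$. For large $n$ we have $O\subset\K$, and every window meeting $A$ is centered in $O$. On $\K$ we have $\delta_n/w=g_n^{1/p}/\sigma$. So (\ref{cover}) and H\"older's inequality give
\[
\frac{\mu(A)}5\leqslant\int_O\frac{\delta_n}w\,du\leqslant\frac{|O|^{1-1/p}}\eta\Big(\int_0^1g_n\,du\Big)^{1/p}.
\]
Since $|O|$ can be made arbitrarily small, $\mu(A)=0$. By inner regularity, $\mu$ is absolutely continuous on $\{\sigma>0\}$. This proves (b).

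\step{2} Assume (b). For $\varphi\geqslant0$, put $\mathcal A\varphi(u)=w(u)^{-1}\int_{\Delta(u)\cap(0,1)}\varphi$. By (\ref{cover}), $\int\mathcal A\varphi\leqslant2\int\varphi$. Take $\varphi=(q\sigma)^p$. On $\K$, Jensen's inequality and (\ref{sig}) give
\[
g_n=(\sigma\mathcal Aq)^p\leqslant C\mathcal A\varphi\leqslant CK+C\mathcal A\big((\varphi-K)_+\big)
\]
for every $K$. Hence $(g_n)$ is uniformly integrable, and $(CH1)$ holds for all $p\geqslant1$.

Suppose $p\leqslant2$, and let $S=[\min(U,V),\max(U,V))$. Since $\P(s\in S)=\sigma^2(s)$, we have $\mu(S\cap\{\sigma=0\})=0$ a.s. Therefore $|D_u(U,V)|^p\leqslant w(u)^p\mathcal A(q^p1_S)(u)$. Taking expectations and using (\ref{sig}),
\[
n\E R_n\leqslant Cn^{1-p/2}\int_{\{\sigma^2\leqslant20/n\}}q^p\sigma^2\,du\leqslant C\int_{\{0<\sigma^2\leqslant20/n\}}(q\sigma)^p\,du\to0 .
\]
So $(CH2)$ holds, and Theorem \ref{thH} gives (c).

Suppose instead that $\sigma\geqslant c\sigma_0$. Then (b) also holds for the independent law, and $(CF1)$ follows as above. By H\"older's inequality,
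\[
n^{p/2-1}\Big(\int_{1/(\lambda n)}^{\lambda/n}q\,du\Big)^p\leqslant C_\lambda\int_{1/(\lambda n)}^{\lambda/n}u^{p/2}q^p\,du\to0,
\]
and similarly near $1$. So $(CF2)$ holds, and Theorem \ref{thF} gives (c). \qed

\begin{proof}[Proof of Proposition \ref{prop1}]
Here $Q$ is locally absolutely continuous and $q=1/f\circ Q$ a.e. The substitution $u=F(x)$ shows that the integral in the statement equals $2^{-p/2}J_p(H)$. Apply Theorem \ref{thP} and Proposition \ref{counter}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Clearly (c) implies (a). By the triangle inequality and Theorem \ref{thP} for independent samples, (a) implies (b).

Assume (b). We use the bound $\E W_p^p(\F_n,F)\leqslant C_pn^{-p/2}J_p(F)$, valid for every law with a locally absolutely continuous quantile function \cite[Theorem 5.3]{BL}. Write $Q=Q_1+Q_2$, where $Q_1$ and $Q_2$ are primitives of $q_1=\min(q,K)$ and $q_2=(q-K)_+$. Then $\sqrt n(\F_n^{-1}-Q)=\beta_{n,1}+\beta_{n,2}$, with $\beta_{n,i}=\sqrt n(Q_i\circ\U_n^{-1}-Q_i)$.

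In the representation of Lemma \ref{UI}, $\beta_{n,1}\to q_1B^X$ in $L^p$ almost surely, by bounded convergence. Both $\E\|\beta_{n,2}\|_p^p$ and $\E\|q_2B^X\|_p^p$ are at most $C\int(q_2\sigma_0)^p$. This bound tends to $0$ as $K\to\infty$, and (c) follows.
\end{proof}

\subsection{A second special case: explicit conditions on the marginal}
We prove Corollary \ref{corF}. Here $\sigma=\sigma_0$, and we write $t=\min(u,1-u)$. For $u\in\K$ we have $t>8/n$ and $\Delta(u)\subset[u-t/4,u+t/4]$.

\medskip\noindent\textbf{(i)} We have $v_n\asymp n^{b/2}\geqslant n$. So $(CF2)$, for either of the costs $\rho$ and $|x|^b$, forces the increments of $Q$ that it involves to tend to $0$. Taking $\lambda=2$ shows that $\sup_n\sup_{\K}\delta_n<\infty$. On bounded sets $\br(x)\asymp|x|^b$. By Remark \ref{remUI}, the pair $(CF1)$, $(CF2)$ thus holds for $\rho$ if and only if it holds for $|x|^b$. Theorems \ref{thF} and \ref{thP} complete the proof.

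\medskip\noindent\textbf{(ii)} The function $Q$ has constant sign near each endpoint. So the increments in $(CF2)$ are eventually at most $x(1/(\lambda n))$, and (\ref{tail}) gives $(CF2)$.

We turn to $(CF1)$. Fix a small $\varepsilon\in(0,\beta-b)$. Since $\rho_\beta(x)\geqslant\br(1)x^\beta$, (\ref{tail}) gives $x(t)\leqslant Ct^{-(1-b/2+\varepsilon)/\beta}$. The bound on $q$ gives
\begin{equation}\label{del}
\delta_n(u)\leqslant Cx(t/2)/\sqrt{nt}.
\end{equation}
Where $\delta_n\leqslant1$, (\ref{potter}) and (\ref{del}) give $g_n\leqslant C(x(t/2)/\sqrt t)^{b+\varepsilon}$. This function is integrable for small $\varepsilon$, because $\frac b2+\frac b\beta(1-\frac b2)<1$.

Where $\delta_n>1$, (\ref{del}) forces $t\leqslant t_n$ for some sequence $t_n\to0$. For large $n$, $Q$ then has constant sign on the window, so $\delta_n\leqslant x(t/2)$. By (\ref{del}), (\ref{tail}) and (\ref{potter}), uniformly on this set,
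\[
g_n\leqslant v_n\Big(\frac{\delta_n}{x(t/2)}\Big)^\beta\rho_\beta(x(t/2))\leqslant o(1)\,\frac{(nt)^{-(\beta-b-\varepsilon)/2}}t .
\]
The integral of this bound over $t>8/n$ tends to $0$. Hence $(g_n)$ is uniformly integrable. \qed

\begin{proof}[Proof of Proposition \ref{prop2}]
Near the endpoints $|Q|$ is proportional to $t^{-1/r}$. So $J_b(F)<\infty$ requires $r>2b/(2-b)$. Condition $(CF2)$ requires $n^{b/2-1+\alpha/r}\to0$, that is, $r>2\alpha/(2-b)$. Conversely, $\rho_\beta(x)\asymp x^{\max(\alpha,\beta)}$. Under both inequalities, (\ref{tail}) therefore holds for $\beta$ close to $b$.
\end{proof}

\subsection{The counterexamples}
We prove Proposition \ref{counter}. A \emph{block} is an interval made of three consecutive pieces of lengths $\epsilon,\ell,\epsilon$. We place disjoint blocks in $(0,1)$, accumulating only at $1$. Let $V$ be the image of $U$ under the map that exchanges the two end pieces of each block by translation and fixes all other points. Then $V$ is uniform. In a block $\sigma^2\leqslant2\epsilon$, with equality on the middle piece, and $\sigma=0$ outside the interiors of the blocks. We take $Q$ continuous, affine on each middle piece, and with zero slope elsewhere.

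\medskip\noindent\textbf{(i)} For $k\geqslant1$, let $n_k=8^k$. Generation $k$ consists of $2^k$ blocks with $\ell=1/n_k$ and $\epsilon=2^{-k}/n_k$. The total length of all blocks is less than $1$. On each middle piece of generation $k$, let $Q$ increase by $x_k$, where $x_k^p=kn_k^{1-p/2}$. Then
\[
J_p(H)=2^{p/2}\sum_kk\,2^{k(1-p/2)}<\infty .
\]
Take $n=n_k$. Consider the event that exactly one $U_j$ falls in the end pieces of generation $k$, and that no observation falls in the middle piece of its block. Its probability is $2(1-3/n)^{n-1}\to2e^{-3}$. On this event $U_j$ and $V_j$ have the same rank, so $T_n\geqslant n^{p/2-1}x_k^p=k$. Hence $T_n$ is not tight. Replacing $Q(u)$ by $Q(u)+u$ preserves both conclusions and gives $F$ the required density.

\medskip\noindent\textbf{(ii)} Put $m_k=\lceil e^{3k^2}\rceil$, $n_k=m_k^{12}$, $\tau_k=k^2/n_k$ and $x_k=\frac13\log n_k$. Block $k$ has $\epsilon=1/n_k$, $\ell=2m_k\tau_k$ and slope $x_k/\tau_k$. Let $\tilde Q$ be obtained by multiplying this slope by $e^{x_k}$. Then
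\[
\int_0^1\tilde Q'\sigma\,du=2\sqrt2\sum_kx_k/m_k<\infty .
\]
By Step 2 of Section \ref{sec:power}, $(CH1)$ and $(CH2)$ hold for $\tilde Q$ and the cost $|x|$. Call the corresponding quantities $\tilde g_n$ and $\tilde R_n$.

On a subinterval of block $k$ of length at most $\tau_k$, the increment $y$ of $Q$ is at most $x_k$. So $\rho(y)\leqslant e^{x_k}y$, which is the increment of $\tilde Q$. Also $v_n\leqslant\sqrt n$. By (\ref{sig}), a window centered in $\K$ lies within one block $k$, and its length is less than $\sigma^2/4\leqslant\tau_k$. Thus $g_n\leqslant\tilde g_n$, which gives $(CH1)$. Similarly $R_n\leqslant\tilde R_n$, unless $U$ lies in an end piece of a block with $\tau_k<4/n$. This exception has probability at most $\frac8n\sum_{k:\tau_k<4/n}k^{-2}=o(1/n)$, which gives $(CH2)$.

Now take $n=n_k$. With probability tending to $2e^{-2}$, exactly one $U_j$ falls in the end pieces of block $k$. Condition on this event, and cut the middle piece into $m_k$ cells of length $2\tau_k$. Each cell is empty with probability $p_k\sim e^{-2k^2}$, and these events are pairwise negatively correlated. Since $m_kp_k\to\infty$, Chebyshev's inequality shows that some cell is empty with conditional probability tending to one. On such a cell $\U_n$ and $\V_n$ are constant and differ by $1/n$. By (\ref{count}) or its symmetric form, some segment $S_i$ contains the cell. Then $T_n\geqslant v_n\rho(2x_k)/n\sim n^{1/6}$, so $T_n$ is not tight. \qed

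\end{document}
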